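# Soft-gluon and soft-quark resummation of the $t\bar th$ production process at next-to-leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold resummation for $t\bar th$ production is known at leading power, where the result depends on how the threshold variable is defined. We resum the two highest towers of next-to-leading-power logarithms, $\alpha_s^n\ln^{2n-1}N/N$ and $\alpha_s^n\ln^{2n-2}N/N$, in closed form for all partonic channels. The result is differential in the final-state momenta and takes the same form for every choice of threshold mass. We show that mass factorization and the emission of one soft parton fix both towers uniquely, and construct the solution from deep-inelastic scattering at the scale $Q^2/N$. For the quark–gluon channel the second tower is new also for Drell–Yan and Higgs production, and we show that the third tower is universal as well. With only one- and two-loop input, our formulae reproduce the corresponding N³LO coefficients for Higgs production.

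## 1 Introduction

The $t\bar th$ cross section gives direct access to the top-quark Yukawa coupling. Its QCD corrections are known at next-to-leading order (NLO) [2] and, with an approximate two-loop amplitude, at NNLO [3]. Soft-gluon logarithms have been resummed to next-to-next-to-leading logarithmic (NNLL) accuracy [4,5], and the best present prediction combines these ingredients [6].

These resummations are restricted to leading power (LP) in the Mellin variable $N$. Van Beekveld and Beenakker [1] compared five threshold variables and found noticeable differences, which they associated with next-to-leading-power (NLP) terms. They left the resummation of such terms, which come from next-to-soft gluons and soft quarks, as an open problem.

For colourless final states, the leading logarithms (LL) at NLP have been resummed in the diagonal channels [7], and formulae beyond LL have been proposed on the basis of fixed-order patterns [8]. In the quark–gluon channel only the LL tower is known [9,10], and Ref. [9] notes that its method cannot reach the next tower without more information. In deep-inelastic scattering (DIS), three towers have been obtained from high-order expansions [11,12], and the first of them from effective field theory [13]. A recent account of the obstacles beyond LL is given in Ref. [14]. For massive coloured particles the subleading soft theorem is known at one loop [15], but we know of no all-order NLP result.

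In this work we derive the LL and next-to-leading logarithmic (NLL) towers at NLP for $t\bar th$ production. The result is given by Eqs. (33)–(35). We build on the pole-cancellation method of Refs. [9,11–13], and on the observation of Ref. [16] that at N³LO the poles and the single-emission contributions determine the highest logarithms. We extend that observation to all orders and to massive coloured final states, and solve the resulting conditions.

Section 2 fixes our notation. In Section 3 we reduce the NLP terms to process-independent functions, which we compute in Section 4. Section 5 presents the results and compares them with fixed-order calculations. We return to the threshold variable in Section 6 and conclude in Section 7.

## 2 Notation and conventions

We consider partons $i(p_1)$ and $j(p_2)$ that produce a $t\bar th$ system of invariant mass $Q$. With $s$ and $S$ the squared partonic and hadronic energies, we set $z=Q^2/s$ and $\tau=Q^2/S$.

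Cross sections are weighted with a smooth, non-negative, $N$-independent function $\Theta(p_t,p_{\bar t},p_h)$ that is invariant under boosts along and rotations about the beam axis. It may, for example, select a range of Higgs transverse momenta. We require $\Theta$ to vanish near heavy-particle thresholds such as $s_{t\bar t}=4m_t^2$, where Coulomb exchange needs separate treatment. Then

$$
Q^2\frac{d\sigma}{dQ^2}=\sum_{i,j}\int\frac{dN}{2\pi i}\,\tau^{1-N}f_i(N)f_j(N)\,\mathcal C_{ij}(N),\qquad 
\mathcal C_{ij}(z)=\frac{Q^2}{z}\frac{d\hat\sigma_{ij}}{dQ^2},\tag{1}
$$

where moments are taken with $\int_0^1dz\,z^{N-1}$. Our $N$ is the $N+1$ of Ref. [1]. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions, with $\mu_F=\mu_R=Q$ and the top quark decoupled from $\alpha_s$. We define

$$
a=\frac{\alpha_s}{4\pi},\qquad \bar N=Ne^{\gamma_E},\qquad L=\ln\bar N,\qquad y=\epsilon L,\qquad X=e^{y}.\tag{2}
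$$

Quantities are expanded at fixed $L$ as $\mathcal C=\mathcal C^{\rm LP}+\mathcal C^{\rm NLP}/N+\dots$, and powers of $a$ are counted relative to the Born term. The dimensionless bare coupling $\hat a\propto Q^{-2\epsilon}$ and the scale derivative are

$$
\hat a=a\Big(1-\frac{\beta_0a}{\epsilon}+\dots\Big),\qquad 
D=-\epsilon\,\hat a\frac{\partial}{\partial\hat a}=-(\epsilon a+\beta_0a^2+\dots)\frac{\partial}{\partial a}.\tag{3}
$$

A term $a^nL^p\epsilon^{-k}$ is assigned *degree* $p+k$ and *weight* $p+k-2n$. We write $O_w$ for terms of weight at most $w$. The LL, NLL and NNLL towers at NLP are the terms of $\mathcal C^{\rm NLP}$ with weights $-1$, $-2$ and $-3$. A series is called *finite* if it has no poles in $\epsilon$ when expressed through $a$.

The unfactorized partonic cross sections $W_{ij}$ obey mass factorization [17],

$$
W_{ij}=\sum_{b,b'}\mathcal C_{bb'}Z_{bi}Z_{b'j},\qquad DZ=PZ,\tag{4}
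$$

with $\mathcal C$ finite and $P$ the matrix of splitting functions. Each soft quark needed to change the flavour of an incoming line costs a factor $1/N$. We can therefore write $Z_{bi}=Z_b(\delta_{bi}+u_{bi}/N)$ and $P_{bi}=P_b\delta_{bi}+p_{bi}/N$, where $u_{bi}$ and $p_{bi}$ vanish between distinct (anti)quark species. It follows that

$$
W^{\rm NLP}_{ij}=\mathcal C^{\rm NLP}_{ij}Z_iZ_j+\sum_b\big(W^{\rm LP}_{bj}u_{bi}+W^{\rm LP}_{ib}u_{bj}\big).\tag{5}
$$

Since $P_b$ is linear in $L$ to all orders [18], we have $Z_b^{\pm1}=O_0$.

At LP only the channels $b\bar b=gg,q\bar q,\bar qq$ contribute. With $C_g=C_A$, $C_q=C_F$, and $\sigma_0^{b\bar b}$ the weighted Born cross section, the known resummation [4,5] has the expansion

$$
\mathcal C^{\rm LP}_{b\bar b}=\sigma_0^{b\bar b}\,e^{8C_baL^2}\Big[1-I_{-1}^{b\bar b}\,aL+\tfrac{16}{3}\beta_0C_b\,a^2L^3+O_{-2}\Big].\tag{6}
$$

The wide-angle coefficient $I_{-1}$ is defined in Eq. (12).

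## 3 Resummation of the $t\bar th$ process at NLP

### 3.1 Momentum regions

Near $z=1$ all real radiation is soft. In the expansion by regions [19], a loop momentum is hard, collinear to a beam with virtuality $Q^2/N$, or soft with virtuality $Q^2/N^2$. Each loop or phase-space integration in these regions contributes a factor $1$, $X$ or $X^2$, respectively.

The top quarks add no region. A collinear momentum takes a top quark off shell by an amount of order $Q^2$, and a soft momentum produces an eikonal denominator that is homogeneous in the soft scale.

Without real radiation only hard loops survive, and they give the $N$-independent virtual cross section $H_{ij}(\epsilon)$. We include the counterterms for the top mass and the Born couplings in the hard loops. All other contributions have at least one soft emission, so

$$
W_{ij}^{\rm NLP}=\sum_{n\ge1}\hat a^n\sum_{m=2}^{2n}W_{ij}^{(n,m)}(\epsilon)\,X^m ,\tag{7}
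$$

and $W^{\rm LP}_{ij}-H_{ij}$ has the same form. In DIS the scales are $Q^2$ and $Q^2/N$. There $0\le m\le n$ at LP and $1\le m\le n$ at NLP [11–13].

Mass factorization and this region structure are the standard premises of our derivation, as they are in Refs. [9,12,13,16]. We assume no exponentiation at NLP.

### 3.2 Constraints from pole cancellation

We use the following property repeatedly. Let

$$
Y=\sum_{m=m_0}^{m_0+\nu}Y_m(\epsilon)X^m ,\tag{8}
$$

with Laurent series $Y_m$. *If $w\ge\nu$ and all pole terms of $Y$ have degree at most $w$, then all terms of $Y$ have degree at most $w$.*

To see this, note that the coefficient of $L^p$ in $Y$ is $(\epsilon^p/p!)\sum_m m^pY_m$. For $p=0,\dots,\nu$ it is $\mathcal O(\epsilon^{p-w})$ by hypothesis. The Vandermonde matrix $(m^p)$ is invertible, so every $Y_m$ is $\mathcal O(\epsilon^{-w})$. The claim follows because $X$ has degree zero.

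Now take two series of the form (7) that both satisfy Eq. (5) with a finite $\mathcal C^{\rm NLP}$, and whose $X^2$ coefficients agree up to $O_{-3}$. Their difference obeys $\delta W=\delta\mathcal C\,Z_iZ_j$. We show by induction that the coefficient $\delta W_n$ of $\hat a^n$ has degree at most $2n-3$.

For $n=1$ only the $X^2$ term is present. If the bound holds below order $n$, it also holds there for $\delta\mathcal C$, since $Z_b^{\pm1}$ and $\hat a/a$ are $O_0$. The combination $\delta W_n-\delta\mathcal C_n$ is built from lower orders, so it has degree at most $2n-3$. As $\delta\mathcal C_n$ is finite, the poles of $\delta W_n$ obey the same bound. Removing the $X^2$ term leaves $m=3,\dots,2n$, and the property above applies with $\nu=w=2n-3$.

Hence $\delta\mathcal C=O_{-3}$: the LL and NLL towers are fixed by the coefficient of $X^2$. It remains to compute this coefficient and to find one solution of Eq. (5) that reproduces it.

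### 3.3 The single-emission contribution

The $X^2$ term consists of one soft emission and any number of hard loops. Let $v=(1-\cos\theta)/2$, with $\theta$ the angle between the emission and $p_1$ in the partonic rest frame. The contribution is

$$
W_{ij}(z)\big|_{X^2}=\hat a\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\frac{z^\epsilon}{(1-z)^{2\epsilon}}\int_0^1\frac{dv\;G_{ij}(z,v)}{[v(1-v)]^{1+\epsilon}},\tag{9}
$$

$$
\hat a\,G_{ij}(z,v)=\frac{(1-z)\,v(1-v)}{32\pi^2}\,\Big[\int d\Phi_3\,\Theta\,\overline{|\mathcal M_{ij}|^2}\Big]_{\rm az}.\tag{10}
$$

Here $\mathcal M_{ij}$ is the hard region of the radiative amplitude, $d\Phi_3$ is the $t\bar th$ phase space, and the bracket denotes the azimuthal average.

Loop corrections to the splitting amplitudes scale as $(p_{1,2}\cdot k)^{-\epsilon}$, with $k$ the emitted momentum, and are absent from the hard region. Collinear factorization therefore gives $G_{ij}(z,0)=\sum_bP^{(0)}_{bi}(z,\epsilon)H_{bj}$ to all orders, and similarly at $v=1$. The kernels $P^{(0)}$ are listed in Appendix A.

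For the quark–gluon channel we show in Appendix B that the two Born processes do not interfere, and that

$$
G_{qg}=2C_F(1-\epsilon)(1-v)H_{gg}+2T_R\,v\,H_{q\bar q}+\mathcal O(1-z).\tag{11}
$$

Each term gives a $v$-integral equal to $-1/\epsilon+\mathcal O(\epsilon)$.

In a diagonal channel $G(z,0)=G(z,1)$, and we write $G=G(z,0)+\tilde G$. Up to relative corrections of order $\epsilon^2$, the first part contributes

$$
-\frac{8C_b\hat a}{\epsilon}H_{b\bar b}\,(1-z)^{-2\epsilon}\Big[\frac1{1-z}-1-\epsilon\Big].
$$

By Eq. (A.3), the NLP part of its Mellin transform is $4C_b\hat aH_{b\bar b}X^2/\epsilon$.

The remainder $\tilde G$ vanishes as a power at $v=0$ and $v=1$. Its integral adds no pole, so only its leading weight is needed. In the hard region the Low–Burnett–Kroll argument holds loop by loop [15,20]. Through NLP, the radiative amplitude is obtained by acting on the non-radiative one with eikonal factors, spin matrices and first derivatives. The only loop correction to this operator is the chromomagnetic coupling of the top quark, which has at most one pole per loop.

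The non-radiative amplitude is $e^{-2C_b\hat a/\epsilon^2}\mathcal M^{(0)}+O_{-1}$ [21], and the exponential is independent of momenta, spin and colour state. Therefore $\tilde G=(H/\sigma_0)\,\tilde G^{\rm tree}+O_{-1}$. We define the finite four-dimensional integral

$$
\frac1{\sigma_0}\int_0^1dv\,\frac{\tilde G^{\rm tree}(z,v)}{v(1-v)}=\frac{I_{-1}}{1-z}+I_0+\mathcal O(1-z),\qquad r=I_0+\tfrac12I_{-1}.\tag{12}
$$

By Eq. (A.3), its NLP contribution is $\hat a\,r\,HX^2$. For all channels together, the coefficient of $X^2$ in $W^{\rm NLP}_{ij}$ is then

$$
-\frac{\hat a}{\epsilon}\sum_b\Big[p^{(0)}_{bi}(1+\epsilon\phi_{bi})H_{bj}+p^{(0)}_{bj}(1+\epsilon\phi_{bj})H_{ib}\Big]+\hat a\,r_{ij}H_{ij}+O_{-3},\tag{13}
$$

with

$$
p^{(0)}_{bb}=-2C_b,\quad p^{(0)}_{gq}=2C_F,\quad p^{(0)}_{qg}=2T_R,\qquad \phi_{gq}=-1,\quad\phi_{qg}=\phi_{bb}=0.\tag{14}
$$

The same constants hold for antiquarks.

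### 3.4 A solution from deep-inelastic scattering

Consider DIS with a probe that couples at lowest order to parton $b$. For $b=q$ we take a vector current of one flavour, and for $b=g$ the operator $G_{\mu\nu}G^{\mu\nu}$. Let $R_{bi}(\hat a)$ be the NLP unfactorized structure function of parton $i$, divided by the LP one of parton $b$. In $R_{qg}$ we include a factor $1/2$, since the current couples to both $q$ and $\bar q$. At order $\hat a^n$, $R_{bi}$ contains $X^m$ with $1\le m\le n$. Mass factorization gives

$$
R_{bi}=u_{bi}+c^{\rm DIS}_{bi}\,Z_i/Z_b,\tag{15}
$$

with $c^{\rm DIS}_{bi}$ finite.

Equation (15) holds for any virtuality of the probe at fixed $\mu_F=Q$, since changing the virtuality only adds finite logarithms to $c^{\rm DIS}_{bi}$. We choose the virtuality $Q^2/(\kappa\bar N)$, with $\kappa$ a constant. This defines

$$
T_{bi}(\hat a)\equiv R_{bi}(\kappa^\epsilon X\hat a)=u_{bi}+c_{bi}\,Z_i/Z_b,\tag{16}
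$$

where $c_{bi}$ is finite. At order $\hat a^n$, $T_{bi}$ contains $X^m$ with $n+1\le m\le2n$. In particular, $X^2$ occurs only at first order. Because $p^{(0)}_{bi}\ne0$, we can choose $\kappa$ for each pair $bi$ such that

$$
T_{bi}=-\frac{\hat a}{\epsilon}\,p^{(0)}_{bi}X^2\big[1+\epsilon\phi_{bi}+\mathcal O(\epsilon^2)\big]+\mathcal O(\hat a^2).\tag{17}
$$

Now consider

$$
\sum_b\big(W^{\rm LP}_{bj}T_{bi}+W^{\rm LP}_{ib}T_{bj}\big)+a(Q^2/\bar N^2)\,r_{ij}W^{\rm LP}_{ij}.\tag{18}
$$

The $d$-dimensional running coupling $a(Q^2/\bar N^2)$ is finite and is a power series in $X^2\hat a$. Expression (18) therefore has the form (7). It satisfies Eq. (5) by virtue of Eq. (16), and its $X^2$ coefficient is Eq. (13). The uniqueness shown in Section 3.2 then gives

$$
\mathcal C^{\rm NLP}_{ij}=\sum_b\big(\mathcal C^{\rm LP}_{bj}c_{bi}+\mathcal C^{\rm LP}_{ib}c_{bj}\big)+a\,r_{ij}\,\mathcal C^{\rm LP}_{ij}+O_{-3}.\tag{19}
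$$

The functions $c_{bi}$ do not depend on the process.

### 3.5 The third tower in the quark–gluon channel

For the $qg$ channel, Appendix B shows that the coefficients of both $X^2$ and $X^3$ are process-independent combinations of $H_{gg}$ and $H_{q\bar q}$, exactly in $\epsilon$.

In Eq. (18) we now replace $T_{gq}$ by the ratio $W^{\rm NLP}_{qg}/W^{\rm LP}_{gg}$ for Higgs production in gluon fusion. Likewise we replace $T_{\bar qg}$ by the ratio $W^{\rm NLP}_{qg}/W^{\rm LP}_{q\bar q}$ for the Drell–Yan (DY) process. Equations (5) and (7) still hold. Since $W^{\rm LP}$ has no term linear in $X$, the $X^2$ and $X^3$ coefficients are now both exact.

The difference from the true result vanishes at $n=1$ and otherwise contains only $m=4,\dots,2n$. The induction of Section 3.2, with $\nu=w=2n-4$, yields

$$
\mathcal C^{\rm NLP}_{qg}=\Big[\frac{\mathcal C^{\rm NLP}_{qg}}{\mathcal C^{\rm LP}_{gg}}\Big]_{\rm Higgs}\mathcal C^{\rm LP}_{gg}+\Big[\frac{\mathcal C^{\rm NLP}_{qg}}{\mathcal C^{\rm LP}_{q\bar q}}\Big]_{\rm DY}\mathcal C^{\rm LP}_{q\bar q}+O_{-4}.\tag{20}
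$$

The NNLL tower of this channel is thus universal too. The two ratios are known through third order [16,22].

## 4 The universal functions

We need no DIS coefficient function to compute $c_{bi}$. It suffices that $T_{bi}$ obeys Eqs. (16) and (17) and contains only $n$ powers of $X$ at order $n$.

### 4.1 The diagonal functions

For $i=b$, the series $DT=p+Dc$ is finite. The poles in its $\hat a^n$ coefficient must cancel those from the coupling renormalization of lower orders, which adds at most one pole per order. Induction with $\nu=w=n-1$ in Eq. (8) bounds the degree of this coefficient by $n-1$. The $\hat a^n$ term of $T$ is therefore $O_{-n}$, and

$$
T_{bb}=\frac{2C_b\hat a}{\epsilon}X^2+\frac{\hat a^2}{\epsilon^2}\big(t_3X^3+t_4X^4\big)+O_{-3}.\tag{21}
$$

The function $u_{bb}$ solves $Du_{bb}=p_{bb}$ and consists of pure poles. With Eq. (A.1),

$$
u_{bb}=\frac{2C_ba}{\epsilon}+a^2\Big(\frac{8C_b^2L}{\epsilon}-\frac{\beta_0C_b}{\epsilon^2}+\frac{\rm const}{\epsilon}\Big)+\mathcal O(a^3).\tag{22}
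$$

Matching the $a^2/\epsilon^2$ and $a^2L/\epsilon$ terms gives $t_3+t_4=\beta_0C_b$ and $3t_3+4t_4=8C_b^2+4\beta_0C_b$. Hence $t_3=-8C_b^2$ and $t_4=8C_b^2+\beta_0C_b$. At $\epsilon=0$ the pole-free part of Eq. (21) is

$$
c_{bb}=4C_b\,aL+\big(28C_b^2+4\beta_0C_b\big)a^2L^2+O_{-3}.\tag{23}
$$

### 4.2 The off-diagonal functions

For $i\ne b$ we drop the indices and set

$$
\Delta=C_i-C_b,\qquad\gamma=\gamma_i-\gamma_b,\qquad\xi=4\Delta aL^2,\qquad E=Z_i/Z_b,\tag{24}
$$

with $\gamma_q=3C_F$ and $\gamma_g=\beta_0$. Integrating $D\ln E=P_i-P_b$ gives

$$
\ln E=(4\Delta L-\gamma)\frac{\hat a}{\epsilon}+2\beta_0\Delta L\frac{\hat a^2}{\epsilon^2}+O_{-2}.\tag{25}
$$

Equation (4) implies $Du=pE$. It follows that

$$
K\equiv\frac{DT}{E}=p+Dc+(P_i-P_b)\,c\tag{26}
$$

is finite. It is an analogue of the physical evolution kernels of Ref. [8]. We first determine $K$, then $p$, and finally $c$.

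**The kernel.** We claim that $DT=F+O_{-4}$ for a suitable constant $\omega$, where

$$
F=p^{(0)}\hat aX^2(1+\epsilon\phi)\exp\Big[\frac{4\Delta\hat aX(X-1)}{\epsilon^2}+\frac{\hat aX}{\epsilon}\big(\beta_0-\gamma+\omega(X-1)\big)+\frac{\beta_0\Delta\hat a^2X^2(X^2-1)}{\epsilon^3}\Big].\tag{27}
$$

At order $n$ this expression contains only $n+1\le m\le2n$, as required. With Eqs. (3) and (25), and up to $O_{-4}$,

$$
\frac FE=p^{(0)}aX^2(1+\epsilon\phi)\exp\Big[4\Delta a\frac{X^2-X-y}{\epsilon^2}+a\frac{X-1}{\epsilon}(\beta_0-\gamma+\omega X)+\beta_0\Delta a^2\frac{X^4-5X^2+4X+2y}{\epsilon^3}\Big].\tag{28}
$$

The three numerators start as $\frac32y^2$, $y$ and $\frac{14}3y^3$, so the right-hand side is finite. Hence $\delta F=DT-F$ equals $E$ times a finite series, up to $O_{-4}$.

At first order $\delta F_1=\mathcal O(\epsilon^2)$, by Eq. (17). At second order $\delta F_2$ then has no poles, so it equals $X^3[\alpha+\alpha'(X-1)/\epsilon]$ with $\alpha$ and $\alpha'$ regular at $\epsilon=0$. We choose $\omega$ to cancel $\alpha'(0)$, which leaves degree at most zero. For $n\ge3$ we have $n-1\le2n-4$, and the induction of Section 3.2 applies with $\nu=n-1$ and $w=2n-4$. This proves the claim.

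**The splitting function.** At order $a^n$, Eq. (26) reads $K_n=p_n-n\epsilon c_n+\dots$, where the dots contain only lower orders of $c$. As $p_n$ is independent of $\epsilon$, setting $\epsilon=0$ determines $p_n$, and the remainder determines $c_n$. By induction, $K=O_w$ implies $p=O_w$ and $c=O_{w+1}$. Equation (28) therefore fixes two towers of both $p$ and $c$.

To solve this recursion we use a formal Laplace transform in the coupling. For a finite series $A=\mathcal O(a)$ of bounded weight, define

$$
\langle A\rangle=\int_0^\infty\frac{dt}{t}\,A\,E\,\Big|_{\hat a=-\epsilon t/(4\Delta L)}.\tag{29}
$$

Under this substitution,

$$
E=e^{-t}\Big[1+\frac{\gamma t+\beta_0t^2/2}{4\Delta L}+\dots\Big],\qquad 
\xi=-yt\Big[1-\frac{\beta_0t}{4\Delta L}+\dots\Big].
$$

We expand the integrand in $y$ and $1/L$ and integrate term by term. Each coefficient is $e^{-t}$ times a polynomial in $t$, so Eq. (29) is well defined as a formal series. Since $(K-p)E=D(cE)=-\epsilon\,t\,\partial_t(cE)$, and $cE$ vanishes at both ends, we have $\langle p\rangle=\langle K\rangle$.

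Let $B=y/(e^y-1)=\sum_nB_ny^n/n!$, where $B_n$ are the Bernoulli numbers with $B_1=-\frac12$, and let $\mathcal N=-p^{(0)}y/(4\Delta L^2)$. Inserting Eq. (27) and rescaling $t\to t/X$ gives

$$
\begin{aligned}
\langle K\rangle&=\mathcal NX\int_0^\infty dt\,e^{-t/B}\Big[1+\frac{\phi y}{L}-\frac{\beta_0-\gamma+\omega(X-1)}{4\Delta L}\,t+\frac{\beta_0(X^2-1)}{16\Delta Ly}\,t^2\Big]\\
&=\mathcal NX\Big[B+\frac{\gamma B^2+\chi\,yB}{4\Delta L}\Big]\\
&=\mathcal N\sum_{n\ge0}\frac{(-y)^n}{n!}\Big[B_n+\frac{\gamma(1-n)B_n-\chi\,nB_{n-1}}{4\Delta L}\Big],
\end{aligned}\tag{30}
$$

where $\chi=4\Delta\phi-\omega+\beta_0/2$, and $nB_{n-1}$ is zero for $n=0$.

On the other side, writing $p=p^{(0)}a\sum_n\xi^n[e_n+e'_n/(4\Delta L)]$ gives

$$
\langle p\rangle=\mathcal N\sum_{n\ge0}n!\,(-y)^n\Big[e_n+\frac{e'_n+(n+1)(\gamma-n\beta_0/2)\,e_n}{4\Delta L}\Big].
$$

Equating coefficients, we find

$$
p=p^{(0)}a\sum_{n\ge0}\frac{\xi^n}{(n!)^2}\Big\{B_n+\frac{n}{4\Delta L}\Big[\Big(\frac{n+1}2\beta_0-2\gamma\Big)B_n-\chi B_{n-1}\Big]\Big\}+O_{-4}.\tag{31}
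$$

The two-loop term is $p^{(0)}a^2[-2\Delta L^2+(\gamma-\beta_0/2-\chi)L]$. Comparison with Eq. (A.2) gives $\omega=3C_F$ in both channels, so that

$$
\chi=4\Delta\phi-3C_F+\tfrac12\beta_0.\tag{32}
$$

Equation (31) agrees with the closed forms that Refs. [11,12] extracted from high-order expansions.

**The coefficient function.** At $\epsilon=0$ and up to $O_{-4}$, Eqs. (26) and (28) become

$$
4\Delta aL\,c=p-K+a(\gamma-\beta_0\xi\partial_\xi)\,c,\qquad 
K=p^{(0)}a\,e^{3\xi/2}\Big[1+\frac{(\beta_0-\gamma+3C_F)\xi+\frac76\beta_0\xi^2}{4\Delta L}\Big].
$$

The last term of the first equation is lower by one unit of weight than the others, so one iteration suffices. Up to $O_{-3}$ we obtain

$$
\boxed{\begin{aligned}
c={}&\frac{p^{(0)}}{4\Delta L}\Big[\sum_{n\ge0}\frac{B_n\xi^n}{(n!)^2}-e^{3\xi/2}\Big]\\
&+\frac{p^{(0)}}{(4\Delta L)^2}\Big\{\sum_{n\ge0}\frac{\xi^n}{(n!)^2}\Big[\Big((1-2n)\gamma+\frac{n(n-1)}2\beta_0\Big)B_n-\chi\,nB_{n-1}\Big]\\
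&\qquad\qquad\qquad-e^{3\xi/2}\Big[\gamma+\Big(3C_F-\gamma-\frac{\beta_0}2\Big)\xi+\frac76\beta_0\xi^2\Big]\Big\}.
\end{aligned}}\tag{33}
$$

The sums converge for all $\xi$, because $|B_n|/n!$ is bounded.

## 5 Results

### 5.1 The resummed $t\bar th$ cross section

Inserting Eqs. (23) and (33) into Eq. (19) gives

$$
\boxed{\;\mathcal C_{b\bar b}=\mathcal C^{\rm LP}_{b\bar b}\Big\{1+\frac1N\Big[a\,(8C_bL+r_{b\bar b})+\big(56C_b^2+8\beta_0C_b\big)a^2L^2\Big]\Big\},\;}\tag{34}
$$

$$
\boxed{\;\mathcal C_{qg}=\frac1N\Big[c_{gq}\,\mathcal C^{\rm LP}_{gg}+c_{qg}\,\mathcal C^{\rm LP}_{q\bar q}\Big].\;}\tag{35}
$$

The omitted terms are $a^nL^k/N$ with $k\le2n-3$, and higher powers of $1/N$. The $\bar qg$, $gq$ and $g\bar q$ channels follow in the same way, and all other channels start at $1/N^2$. The parameters in Eq. (33) are:

| | $p^{(0)}$ | $\Delta$ | $\gamma$ | $\phi$ | $\chi$ |
|---|---|---|---|---|---|
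| $c_{gq}$ | $2C_F$ | $C_F-C_A$ | $3C_F-\beta_0$ | $-1$ | $4C_A-7C_F+\beta_0/2$ |
| $c_{qg}$ | $2T_R$ | $C_A-C_F$ | $\beta_0-3C_F$ | $0$ | $\beta_0/2-3C_F$ |

For $\mathcal C^{\rm LP}$ one may use the existing NLL or NNLL expressions [4,5], which contain all the colour-matrix evolution. The only new process-dependent input is the tree-level integral $r_{b\bar b}$ of Eq. (12). To the stated accuracy, choosing $\mu_F\ne Q$ adds $\ln(Q^2/\mu_F^2)\sum_b(P_{bi}\mathcal C_{bj}+P_{bj}\mathcal C_{ib})$.

The first four orders of Eq. (33) are

$$
\begin{aligned}
\frac{c}{p^{(0)}}={}&-a(2L+\phi)+a^2\Big[-\frac{13}3\Delta L^3+\Big(\Delta\phi+\frac{\gamma-21C_F-\beta_0}4\Big)L^2\Big]\\
&+a^3\Big[-9\Delta^2L^5+\Big(\frac{9\gamma-54C_F-19\beta_0}4-\frac\chi{18}\Big)\Delta L^4\Big]\\
&+a^4\Big[-\frac{1823}{135}\Delta^3L^7+\Big(\frac{3041\gamma-8913\beta_0}{540}-27C_F\Big)\Delta^2L^6\Big].
\end{aligned}\tag{36}
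$$

For example, the two highest logarithms of the NNLO quark–gluon contribution to $t\bar th$ production are

$$
\begin{aligned}
N\mathcal C_{qg}\big|_{a^2}={}&2C_F\sigma_0^{gg}\Big[-\frac{13C_F+35C_A}3L^3+\Big(9C_A-\frac{11C_F+\beta_0}2+2I^{gg}_{-1}\Big)L^2\Big]\\
&+2T_R\sigma_0^{q\bar q}\Big[-\frac{13C_A+35C_F}3L^3+\big(2I_{-1}^{q\bar q}-6C_F\big)L^2\Big].
\end{aligned}\tag{37}
$$

### 5.2 Comparison with fixed-order results

The derivation applies to any massive final state produced from $gg$ or $q\bar q$. We can therefore test it on Higgs production in gluon fusion. There $G$ is independent of $v$ through NLP, so $I_{-1}=r=0$. The LL part of Eq. (35) then equals the all-order result of Refs. [9,10].

We used no three-loop input, so the N³LO calculation of Ref. [16] gives an independent test of the NLL terms. Let $\ell=\ln(1-z)$, and let $\eta^{(3)}_{ij}$ be the coefficient of $\sigma_0(\alpha_s/\pi)^3(1-z)^0$ in $\mathcal C_{ij}(z)$.

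Equations (6) and (34) give the following $a^3$ coefficient of $\mathcal C_{gg}/\sigma_0$:

$$
\frac{256}3C_A^3L^6+\frac{128}3\beta_0C_A^2L^5+\dots+\frac1N\Big[256C_A^3L^5+\Big(448C_A^3+\frac{320}3\beta_0C_A^2\Big)L^4+\dots\Big].
$$

Inverting with Eq. (A.4), we find

$$
\eta^{(3)}_{gg}=-8C_A^3\,\ell^5+\Big(\frac{353}9C_A^3-\frac{20}9C_A^2n_f\Big)\ell^4+\dots\tag{38}
$$

For the quark–gluon channel, Eqs. (6), (35) and (36) give

$$
\begin{aligned}
\eta^{(3)}_{qg}={}&\frac{C_F}{96}\big(115C_A^2+50C_AC_F+27C_F^2\big)\ell^5\\
&+\frac{C_F}{1152}\Big[1448C_A^2-1363C_AC_F-229C_F^2-\beta_0(275C_A+253C_F)\Big]\ell^4+\dots
\end{aligned}\tag{39}
$$

For SU($N_c$) the coefficient of $\ell^4$ is

$$
-\frac{9155N_c^3}{27648}+\frac{899N_c}{1024}-\frac{15805}{27648N_c}+\frac{229}{9216N_c^3}+n_f\Big(\frac{803N_c^2}{6912}-\frac{11}{72}+\frac{253}{6912N_c^2}\Big).
$$

Equations (38) and (39) agree with Eqs. (2.12) and (2.13) of Ref. [16] in every colour structure.

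## 6 Role of the threshold variable

The five threshold variables of Ref. [1] have the form $\rho=M^2/s$, with hadronic counterpart $\tau_M=M^2/S$. The threshold mass $M\le Q$ is a function of the final-state momenta, for example $Q$, $2m_t+m_h$, or a sum of transverse masses.

The Mellin kernel in Eq. (1) is $(x_1x_2z/\tau)^{N-1}$, with $x_{1,2}$ the parton momentum fractions, and $\rho/\tau_M=z/\tau$ holds event by event. Passing to $\rho$ multiplies Eqs. (34) and (35) by $(M^2/Q^2)^{N-1}$ at each point of phase space, and the hadronic prefactor by its inverse. If this factor is kept unexpanded, the prediction is identical for every $M$. Differences between prescriptions can only come from further approximations, of which two are common.

The first is to replace $Q$ by $M$ in the resummation exponent. With the NLL exponent of Ref. [1], this multiplies $\mathcal C^{\rm LP}_{b\bar b}$ by

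$$
(1-2\beta_0aL)^{\frac{4C_b}{\beta_0}\ln\frac{M^2}{Q^2}}=1+8C_b\,aL\ln\frac{Q^2}{M^2}+\dots\tag{40}
$$

This is a power correction only when $1-M/Q=\mathcal O(1/N)$, as in high moments of the total cross section. At fixed $M/Q<1$ it changes a leading-power logarithm of Eq. (6). The scale $Q$ must therefore be retained, which agrees with the conclusion that Ref. [1] drew from a saddle-point analysis.

The second is to multiply the LP result by a smooth function of $z$ that equals one at $z=1$. Through NLP this is a shift $N\to N+\lambda$, which adds $(\lambda/N)\,\partial_L\mathcal C^{\rm LP}$. Leading-power resummation does not constrain $\lambda$. Using Eq. (6), we can rewrite Eq. (34) as

$$
\mathcal C_{b\bar b}(N)=\mathcal C^{\rm LP}_{b\bar b}\big(N+\tfrac12\big)\Big[1+\frac{a\,(I_0+I_{-1})+56\,C_b^2a^2L^2}{N}\Big].\tag{41}
$$

The choice $\lambda=\frac12$ is thus the only one that reproduces the LL tower at NLP. No choice reproduces the NLL tower, because of the term $56C_b^2a^2L^2$, and none generates the quark–gluon channel. Once Eqs. (34) and (35) are used, the remaining ambiguity starts at $a^nL^{2n-3}/N$, two powers of $L$ below that of LP resummation.

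## 7 Discussion

We have resummed the LL and NLL towers at NLP for $t\bar th$ production in all partonic channels, and shown that the NNLL tower of the quark–gluon channel follows from colour-singlet production. The formulae apply equally to $t\bar t$, $t\bar tZ$ and four-top production. For colourless final states they derive the diagonal NLL tower considered in Ref. [8], and supply the quark–gluon NLL tower left open in Ref. [9].

Our accuracy refers to towers in the cross section, appropriate for $\alpha_sL^2\sim1$. We do not claim NLL accuracy in the exponent at NLP. The result also excludes the Coulomb region $s_{t\bar t}\to4m_t^2$.

We have not evaluated $r_{b\bar b}$ or any hadronic cross section numerically. The relevant values of $\bar N$ at the LHC are about 2 to 3 [1], so lower towers need not be small, and applications should be matched to the NNLO calculation. Such a study would show how far the terms derived here reduce the spread between the resummation schemes compared in Ref. [6].

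## A Useful definitions

We use $\beta_0=\frac{11}3C_A-\frac43T_Rn_f$ and $T_R=\frac12$. Up to $\mathcal O(1-z)$, the $d$-dimensional real-emission kernels are

$$
P^{(0)}_{bb}=4C_b\Big(\frac1{1-z}-1\Big),\qquad P^{(0)}_{gq}=2C_F(1-\epsilon),\qquad P^{(0)}_{qg}=2T_R.
$$

The large-$N$ limits of the one- and two-loop splitting functions [23] are

$$
P_b=a(\gamma_b-4C_bL)+\mathcal O(a^2L),\qquad p_{bb}=-2C_ba-16C_b^2a^2L+\dots,\tag{A.1}
$$

$$
\begin{aligned}
p_{qg}&=2T_R\big[a-2(C_A-C_F)a^2L^2\big]+\dots,\\
p_{gq}&=2C_F\big[a-2(C_F-C_A)a^2L^2+(10C_F-4C_A-2\beta_0)a^2L\big]+\dots
\end{aligned}\tag{A.2}
$$

The dots denote $a^2$ terms without logarithms and higher orders.

We also use the Mellin transform

$$
\int_0^1dz\,\frac{z^{N-1}}{(1-z)^{1+2\epsilon}}=\Gamma(1-2\epsilon)N^{2\epsilon}\Big[-\frac1{2\epsilon}+\frac{1+2\epsilon}{2N}+\dots\Big].\tag{A.3}
$$

For $(1-z)^{-2\epsilon}$ the bracket is replaced by $1/N$. The prefactor equals $X^2[1+\mathcal O(\epsilon^2)]$. Expanding in $\epsilon$ gives, for the two highest logarithms at each power of $N$,

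$$
\Big[\frac{\ell^k}{1-z}\Big]_+\to\frac{(-L)^{k+1}}{k+1}+\frac{(-L)^k-k(-L)^{k-1}}{2N},\qquad \ell^k\to\frac{(-L)^k}N.\tag{A.4}
$$

## B Emission of a soft quark

Consider $q(p_1)\,g(p_2)\to t\bar th+q(k)$, with the gluon polarization $\varepsilon$ transverse to $p_1$ and $p_2$. In the hard region, the leading term for $k\to0$ requires a pole on an external line. A top quark cannot emit a light quark, so there are two such terms:

$$
\mathcal A_1\propto\frac{\bar u(k)\gamma_\perp^\mu t^cu(p_1)}{2p_1\cdot k}\,\mathcal M^{c}_{gg,\mu},\qquad 
\mathcal A_2\propto\frac{\bar u(k)\,(\varepsilon\cdot\gamma)\,t^{c_2}v(p_2)}{2p_2\cdot k}\,\mathcal M_{q\bar q}.\tag{B.1}
$$

Here $\mathcal M_{gg}$ and $\mathcal M_{q\bar q}$ are the all-order non-radiative amplitudes, and the spin and colour of the intermediate parton are summed over. The non-transverse parts of the current in $\mathcal A_1$ vanish by the Dirac equation and the Ward identity. Recoil is suppressed by a further power of $k$.

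After the spin and colour sums, $|\mathcal A_1|^2\propto|\mathcal M_{gg}|^2/(p_1\cdot k)$ and $|\mathcal A_2|^2\propto|\mathcal M_{q\bar q}|^2/(p_2\cdot k)$.

The interference contains $\bar u(p_1)\gamma_\perp^\mu(k\cdot\gamma)(\varepsilon\cdot\gamma)v(p_2)$. The azimuthal average replaces $k$ by a linear combination of $p_1$ and $p_2$. Both $p_1\cdot\gamma$ and $p_2\cdot\gamma$ anticommute with the transverse matrices, and each annihilates one of the two spinors. The interference therefore vanishes in $d$ dimensions. Since $p_1\cdot k\propto v$ and $p_2\cdot k\propto1-v$, the collinear limits fix the normalization and give Eq. (11).

The $X^3$ term has one additional collinear loop. Emitting the soft quark already uses up the allowed power suppression, so the hard vertex must be a leading-power one. The loop is scaleless unless it belongs to the beam that emits the quark. It is then the process-independent collinear function of that beam [24].

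Chirality, rotational invariance about the beam axis and colour conservation allow only the structures in Eq. (B.1). The loop thus multiplies $\mathcal A_{1,2}$ by a universal scalar proportional to $(p_{1,2}\cdot k)^{-\epsilon}$. This factor does not depend on the azimuth, so the interference again vanishes. The $X^3$ coefficient is therefore a process-independent combination of $H_{gg}$ and $H_{q\bar q}$, as used in Section 3.5.
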